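\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{condition}[proposition]{Condition}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Sharp rates in path space for the fluctuations of multiple scales diffusion processes}
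\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast the fluctuations of a fully coupled slow--fast diffusion with small noise approach their Gaussian limit. The error is measured on the whole trajectory, in the Wasserstein distance of any order for the uniform norm, and all dimensions are arbitrary. Let $\eps$ be the strength of the noise and $h=O(\eps)$ the time scale of the fast motion. If the effective covariance has constant rank, the error is $O(\sqrt{\eps}+h^{1/2-\nu})$ for every $\nu>0$, under a weak recurrence condition in the whole space. For periodic coefficients it is $O(\sqrt{\eps}+\sqrt h\log(1/h))$, and both terms are attained. Earlier Wasserstein bounds were of order $\eps^{1/4}$ at a fixed time in dimension one, and a small power of $\eps$ in path space. The main tool is a coupling of Koml\'os--Major--Tusn\'ady type for vector valued continuous martingales, which we construct from a continuity equation.
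\end{abstract}

\textbf{Keywords}: Multiscale diffusion processes; Functional central limit theorem; Strong approximation; Wasserstein distance.

\textbf{AMS}: 60F17, 60F05, 60G44, 60J60

\section{Introduction}

Let $(X^\eps,Y^\eps)$ take values in $\R^m\times\R^{d-m}$ and solve, on $[0,T]$,
\begin{equation}\label{Eq:Main}
\begin{aligned}
dX^\eps_s&=\Big[\frac{\eps}{\delta}b+c\Big](X^\eps_s,Y^\eps_s)\,ds+\sqrt\eps\,\sigma(X^\eps_s,Y^\eps_s)\,dW_s,\\
dY^\eps_s&=\frac1\delta\Big[\frac\eps\delta f+g\Big](X^\eps_s,Y^\eps_s)\,ds+\frac{\sqrt\eps}{\delta}\big[\tau_1(X^\eps_s,Y^\eps_s)\,dW_s+\tau_2(X^\eps_s,Y^\eps_s)\,dB_s\big],
\end{aligned}
\end{equation}
from a fixed point $(x_0,y_0)$. Here $W,B$ are independent standard Wiener processes, and $\delta=\delta(\eps)\downarrow0$ in such a way that
\[
\lim_{\eps\downarrow0}\frac\eps\delta=\begin{cases}\infty&\text{Regime 1,}\\ \gamma\in(0,\infty)&\text{Regime 2.}\end{cases}
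\]
Spiliopoulos \cite[Theorem 3.1]{Spi} proved that in each regime the normalized deviation of $X^\eps$ from its homogenized limit converges weakly in $\mathcal C([0,T];\R^m)$. The limit is a Gaussian process, which is deterministic if $\delta/\eps$ converges too slowly. Our purpose is to find the rate of this convergence, in the same space.

Two parameters govern the answer:
\[
\theta=\frac\delta\eps,\qquad h=\frac{\delta^2}{\eps}=\theta^2\eps .
\]
The first distinguishes the regimes and the second is the time scale of $Y^\eps$. We center $X^\eps$ at the solution $\bar X^\theta$ of an averaged equation in which $\theta$ is retained. The fluctuations are then always of size $\sqrt\eps$, and the two regimes can be treated together. We show that $(X^\eps-\bar X^\theta)/\sqrt\eps$ can be coupled with a process of Ornstein--Uhlenbeck type so that, uniformly on $[0,T]$ and in every $L^p$, the error is of order
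\begin{equation}\label{Eq:Rate}
\sqrt\eps+\sqrt h\,|\log h|
\end{equation}
in the periodic case. In the whole space, $|\log h|$ is replaced by a power of $|\log h|$ or by $h^{-\nu}$, according to the strength of the recurrence. The order \eqref{Eq:Rate} cannot be improved in either setting. These bounds require the effective covariance to have constant rank. Without this requirement we obtain only a slower polynomial rate.

Gaussian fluctuations in averaging go back to Khasminskii \cite{Kha}, and several quantitative results are known. For fixed times, R\"ockner and Xie \cite{RX} obtained rates against smooth test functions for a related system. Bourguin and Spiliopoulos \cite{BS} considered \eqref{Eq:Main} with scalar components, $b=g=0$, independent noises and a contractive fast motion. Using Malliavin calculus, they bounded the $1$-Wasserstein distance at a fixed time, with leading terms $\eps^{1/4}+h^{1/4}$. Dhama \cite{Dha} recently obtained a bound of this type that is uniform in time, for a fast motion that does not depend on the slow one. For whole trajectories, Bakhtin and Kifer \cite{BK} treated fully coupled averaging, and Kifer \cite{Kif} treated fast motions given by mixing stationary processes. The error of the normalized process in these two works is a small power of the scale parameter. In \cite{Kif} the exponent for the distance of order $p$ is $1/(270mp)$.

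The obstacle to a sharp rate is the following. Up to small terms, the fluctuation is a linear functional of a martingale whose quadratic variation is deterministic up to an error of order $\sqrt h$. Even for $m=1$, writing this martingale as a time changed Wiener process gives an error of order $h^{1/4}$. For sums of independent variables the analogous barrier was removed by Koml\'os, Major and Tusn\'ady \cite{KMT}, and for vectors the optimal logarithm is due to Zaitsev \cite{Zai}. It has been extended to Markov chains by Merlev\`ede and Rio \cite{MR} and to multivariate cumulative processes by Bashtova and Shashkin \cite{BaS}. Both extensions rest on regeneration. In \eqref{Eq:Main} the slow motion feeds back into the fast one, and there are no independent cycles to work with.

We therefore prove a coupling theorem directly for martingales, Theorem \ref{T:Coupling}. Several of its ingredients are known. Replacing the future of a martingale by Gaussian noise is Lindeberg's method, as used by Bolthausen \cite{Bol}. Bounding a transport distance by the velocity of an interpolation is the method of Otto and Villani \cite{OV}, which was brought to normal approximation in \cite{LNP,Bon}. Dyadic scales are central in \cite{KMT}, and Chatterjee \cite{Cha} combined them with Stein's method. What we believe to be new is the choice of a velocity field that is localized in time at each dyadic scale, together with the argument that controls its flow in the uniform norm.

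Section \ref{S:Notation} contains the assumptions and the estimates for Poisson equations. The main theorem is stated in Section \ref{S:Main}. Section \ref{S:Coupling}, which is independent of the rest, proves the coupling theorem, and Section \ref{S:Proof} deduces the main theorem from it. Section \ref{S:Examples} gives the lower bounds and an application to short time asymptotics.

\section{Notation, assumptions and preliminary results}\label{S:Notation}

Write $\mathcal Y=\R^{d-m}$, $\jp y=(1+|y|^2)^{1/2}$, $\bW=(W,B)$ and $\tau=(\tau_1,\tau_2)$. For a continuous process $U$ on $[0,T]$, put $\tn U_p=(\E\sup_{t\le T}|U_t|^p)^{1/p}$. The Wasserstein distance $\cW_p(U,U')$ is the infimum of $\tn{U-U'}_p$ over all couplings of the two laws.

Let $\theta_*=\lim\theta$, so that $\theta_*=0$ in Regime 1 and $\theta_*=1/\gamma$ in Regime 2. Fix a compact interval $\Theta\subset[0,\infty)$, possibly a single point, that contains $\theta_*$ and the values of $\theta$ for all small $\eps$. Note that $h\le C\eps$ and $\delta=\sqrt{\eps h}=h/\theta$. With the slow variable frozen at $x$, the generator of the fast motion is $h^{-1}\cL_{x,\theta}$, where
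\[
\cL_{x,\theta}=(f+\theta g)(x,\cdot)\cdot\nabla_y+\tfrac12\operatorname{tr}\big[\tau\tau^T(x,\cdot)\nabla_y^2\big].
\]

Fix $\alpha\in(0,1)$. For $j\in\{0,2\}$ and $k\ge0$, let $H^{j+\alpha}_k$ be the space of functions on $\mathcal Y$ with finite norm
\[
\|G\|_{j+\alpha,k}=\sup_y\,\jp y^{-k}\|G\|_{C^{j+\alpha}(\{y':|y'-y|<1\})}.
\]
We write $G\in\cP^{j+\alpha}$ if, for some $k$, the map $x\mapsto G(x,\cdot)$ is $C^2$ from $\R^m$ to $H^{j+\alpha}_k$ and is bounded together with its two derivatives. By interpolation, $G\in\cP^\alpha$ as soon as $G,\nabla_xG,\nabla_x^2G$ are continuous and, for some $\alpha'>\alpha$ and $k$, bounded in $H^{\alpha'}_k$ uniformly in $x$.

\begin{condition}\label{A:Reg}
The functions $b,c,\sigma,f,g,\tau$ belong to $\cP^\alpha$. Moreover $\sup_x\|\tau(x,\cdot)\|_{\alpha,0}<\infty$, and $\tau\tau^T$ is uniformly nondegenerate.
\end{condition}

\begin{condition}\label{A:Rec}
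One of the following holds.
\begin{enumerate}
\item[(a)] $\lim_{|y|\to\infty}\sup_{x\in\R^m,\theta\in\Theta}(f+\theta g)(x,y)\cdot y=-\infty$.
\item[(b)] There are $a_0>0$ and $a\in(0,1]$ such that $\sup_{x,\theta}(f+\theta g)(x,y)\cdot y\le-a_0|y|^a$ for large $|y|$.
\item[(c)] All coefficients are periodic in $y$.
\end{enumerate}
\end{condition}

Of course (b) implies (a). In case (c) we regard $\mathcal Y$ as a torus, replace $\jp y$ by $1$, and ignore all conditions on the size of $y$. Let $\mu_{x,\theta}$ be the invariant probability measure of $\cL_{x,\theta}$.

\begin{condition}\label{A:Cent}
In Regime 1, $\mu_{x,0}(b(x,\cdot))=0$ for all $x$.
\end{condition}

These three conditions are assumed throughout, and $(X^\eps,Y^\eps)$ is any weak solution of \eqref{Eq:Main}. One exists, because the coefficients are continuous and \eqref{Eq:Lyap} below excludes explosion. Constants never depend on $\eps$, $\theta$ or $x$.

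\begin{remark}
Compared with \cite{Spi}, we ask for no derivatives in $y$ and we allow $f$ to grow polynomially. We ask for more in three respects: $\sigma$ is as regular as $b$ and $c$, the $x$-derivatives are H\"older in $y$, and the recurrence is uniform over $\Theta$. The last requirement agrees with that of \cite{Spi} if $g=0$ or $\delta=\eps/\gamma$. Some such requirement is necessary, since for $f=-y$ and $g=y^3$ the fast motion explodes for every $\theta>0$.
\end{remark}

We use the following result for fixed $(x,\theta)$, which is due to Pardoux and Veretennikov \cite[Proposition 1 and Theorem 1]{PV1} and is classical on the torus. The measure $\mu_{x,\theta}$ exists and is unique. For each $G$ of polynomial growth with $\mu_{x,\theta}(G)=0$, the equation $\cL_{x,\theta}u=-G$ has a solution of polynomial growth in $\bigcap_pW^{2,p}_{\rm loc}$. By nondegeneracy, $\mu_{x,\theta}$ has full support. The dependence on parameters is studied in \cite{PV2}; we derive the form that we need.

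\begin{lemma}\label{L:Poisson}
For $G\in H^\alpha_k$ there is a unique solution $u=\cR_{x,\theta}G$ of polynomial growth of
\[
\cL_{x,\theta}u=-(G-\mu_{x,\theta}(G)),\qquad u(0)=0.
\]
\begin{enumerate}
\item For every $k$ there is $k'$ such that $\mu_{x,\theta}:H^\alpha_k\to\R$ and $\cR_{x,\theta}:H^\alpha_k\to H^{2+\alpha}_{k'}$ are bounded and Lipschitz in $(x,\theta)\in\R^m\times\Theta$, in operator norm.
\item If $G\in\cP^\alpha$, then $x\mapsto\mu_{x,\theta}(G(x,\cdot))$ is in $C^2_b$ and $\cR_{x,\theta}G(x,\cdot)$ is in $\cP^{2+\alpha}$. The bounds are uniform in $\theta$ and depend on $G$ only through its bounds in $\cP^\alpha$.
\item For $\theta,\theta'\in\Theta$,
\begin{equation}\label{Eq:Theta}
\mu_{x,\theta}(G)=\mu_{x,\theta'}(G)+(\theta-\theta')\,\mu_{x,\theta}\big((\nabla_y\cR_{x,\theta'}G)\,g\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We give the proof in case (a); on the torus the steps that concern large $y$ are omitted. Direct differentiation shows that for every $k\ge0$ there are $\rho_k$ and $C_k$ such that, for all $(x,\theta)$,
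\begin{equation}\label{Eq:Lyap}
\cL_{x,\theta}\jp y^{k+2}\le-\jp y^k+C_k\one_{\{|y|<\rho_k\}}.
\end{equation}
Hence $\mu_{x,\theta}(\jp y^k)\le C_k$. It\^o's formula for the stationary process then gives $\mu_{x,\theta}(\cL_{x,\theta}u)=0$ for all $u\in H^{2+\alpha}_k$.

Suppose that $w$ has polynomial growth and $\cL_{x,\theta}w\ge0$ on $\{|y|>\rho_k\}$. Compare $w$ with small multiples of $\jp y^{l+2}$ outside the ball of radius $\rho_l\vee\rho_k$, for $l$ large. This shows that $w$ attains its supremum over $\{|y|\ge\rho_k\}$. By the strong maximum principle, it does so on $\{|y|=\rho_k\}$. A solution $u$ of the Poisson equation is locally $C^{2+\alpha}$ by elliptic regularity \cite{GT}. Taking $w=\pm u-C\|G\|_{\alpha,k}\jp y^{k+2}$, we get
\begin{equation}\label{Eq:Ext}
|u(y)|\le\max_{|y'|\le\rho_k}|u(y')|+C\|G\|_{\alpha,k}\jp y^{k+2}.
\end{equation}

We claim that the maximum in \eqref{Eq:Ext} is at most $C\|G\|_{\alpha,k}$. Otherwise there are parameters $(x_n,\theta_n)$, data with $\|G_n\|_{\alpha,k}\to0$, and solutions $u_n$ for which this maximum is $1$. By the interior Schauder estimates, along a subsequence the coefficients converge locally uniformly and $u_n$ converges locally in $C^2$. The limit $u$ solves a homogeneous elliptic equation. By \eqref{Eq:Ext}, $|u|\le1$ everywhere. Also $|u|=1$ at some point and $u(0)=0$, which contradicts the strong maximum principle. The claim follows, and with it uniqueness.

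Now apply the Schauder estimates on balls around $y$ whose radius is a fixed negative power of $\jp y$, chosen so that the rescaled coefficients are uniformly bounded in $C^\alpha$. This gives $\|u\|_{2+\alpha,k'}\le C\|G\|_{\alpha,k}$.

Finally, let $z,z'$ be two values of $(x,\theta)$. We have
$\cL_z\cR_{z'}G=-G+\mu_{z'}(G)+(\cL_z-\cL_{z'})\cR_{z'}G$. Integrating against $\mu_z$ and using uniqueness, we obtain
\[
\mu_z-\mu_{z'}=\mu_z(\cL_z-\cL_{z'})\cR_{z'},\qquad \cR_z-\cR_{z'}=\cR_z(\cL_z-\cL_{z'})\cR_{z'}.
\]
These identities give (1) and (3). They also show that $\mu$ and $\cR$ are differentiable in $x$, with derivatives $\mu(\partial_x\cL)\cR$ and $\cR(\partial_x\cL)\cR$, provided that the weight $k'$ is increased. These products are in turn $C^1$ with bounded derivatives, after another increase of the weight. This proves (2).
\end{proof}

\begin{definition}\label{D:Coef}
For $\theta\in\Theta$ set
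\[
\Phi^\theta=\cR_{x,\theta}(b+\theta c),\qquad
\Sigma^\theta=\big(\sigma+\nabla_y\Phi^\theta\tau_1,\ \nabla_y\Phi^\theta\tau_2\big),\qquad
q^\theta=\Sigma^\theta(\Sigma^\theta)^T,\qquad \bar q^\theta(x)=\mu_{x,\theta}(q^\theta).
\]
For $\theta>0$ set $\bar\lambda^\theta(x)=\mu_{x,\theta}(\theta^{-1}b+c)$, and let $\bar X^\theta$ solve $\dot{\bar X}^\theta=\bar\lambda^\theta(\bar X^\theta)$ with $\bar X_0^\theta=x_0$.
\end{definition}

In this notation the objects of \cite{Spi} are as follows. In Regime $i$, put $\bar\lambda_i=\mu_{x,\theta_*}(\lambda_i)$ and $\bar q_i=\bar q^{\theta_*}$, where
\begin{align*}
\lambda_1&=c+\nabla_y\Phi^0g,& \bar J_1&=\mu_{x,0}\big((\nabla_y\cR_{x,0}\lambda_1)g\big),&\vartheta_1&=\theta,\\
\lambda_2&=\gamma b+c,& \bar J_2&=\mu_{x,\theta_*}\big(b-\theta_*\nabla_y\Phi^{\theta_*}g\big),&\vartheta_2&=\theta^{-1}-\gamma.
\end{align*}
The homogenized limit $\bar X^i$ solves $\dot{\bar X}^i=\bar\lambda_i(\bar X^i)$ with $\bar X^i_0=x_0$.

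\begin{lemma}\label{L:Expansion}
The functions $\bar\lambda^\theta$ and $\bar q^\theta$ are bounded in $C_b^2$ uniformly in $\eps$. In Regime $i$,
\[
|\bar\lambda^\theta-\bar\lambda_i-\vartheta_i\bar J_i|\le C\vartheta_i^2,\qquad
|D\bar\lambda^\theta-D\bar\lambda_i|+|\bar q^\theta-\bar q_i|\le C|\vartheta_i|.
\]
\end{lemma}

\begin{proof}
In Regime 1, apply \eqref{Eq:Theta} first to $b$, using Condition \ref{A:Cent}, and then to $\lambda_1$. This gives
\[
\bar\lambda^\theta=\mu_{x,\theta}(\lambda_1)=\bar\lambda_1+\theta\,\mu_{x,\theta}\big((\nabla_y\cR_{x,0}\lambda_1)g\big).
\]
In Regime 2 we have $\cR_{x,\theta_*}\lambda_2=\gamma\Phi^{\theta_*}$ and $\gamma(\theta-\theta_*)=-\theta\vartheta_2$. Therefore
\[
\bar\lambda^\theta=\mu_{x,\theta}(\lambda_2+\vartheta_2b)=\bar\lambda_2+\vartheta_2\,\mu_{x,\theta}\big(b-\theta\nabla_y\Phi^{\theta_*}g\big).
\]
Since $|\theta-\theta_*|\le C|\vartheta_i|$, all assertions follow from Lemma \ref{L:Poisson}.
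\end{proof}

Fix $\nu>0$. Let $R_h$ be $h^{-\nu}$, $|\log h|^{1/a}$ or $1$ in cases (a), (b) or (c) of Condition \ref{A:Rec}, respectively.

\begin{lemma}\label{L:Moments}
For every $p\ge1$ there is $C_p$ such that, for small $\eps$,
\[
\E\int_0^T\jp{Y^\eps_s}^p\,ds\le C_p,\qquad \tn{\jp{Y^\eps}}_p\le C_pR_h,\qquad \Prob\Big(\sup_{t\le T}\jp{Y^\eps_t}\ge C_pR_h\Big)\le C_ph^p.
\]
\end{lemma}

\begin{proof}
Case (c) is trivial. Otherwise, apply It\^o's formula to $\jp{Y^\eps}^{k+2}$, stop when $\jp{Y^\eps}$ reaches $R$, and use \eqref{Eq:Lyap}. Letting $R\to\infty$ gives the first bound. The same computation gives $\Prob(\sup_t\jp{Y_t^\eps}\ge R)\le C_kh^{-1}R^{-k}$ for every $k$, which settles case (a). In case (b), $\cL_{x,\theta}\exp(a_1\jp y^a)\le C$ if $a_1>0$ is small. Hence the last probability is at most $Ch^{-1}\exp(-a_1R^a)$, and the claims follow.
\end{proof}

\section{Main theorem}\label{S:Main}

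Let
\[
\zeta^\eps_t=\frac{X^\eps_t-\bar X^\theta_t}{\sqrt\eps},
\]
and let $\bar\zeta^\theta$ be the Gaussian process defined, for an $m$-dimensional standard Wiener process $\tilde W$, by
\[
d\bar\zeta^\theta_t=D\bar\lambda^\theta(\bar X^\theta_t)\bar\zeta^\theta_t\,dt+\bar q^\theta(\bar X^\theta_t)^{1/2}d\tilde W_t,\qquad\bar\zeta^\theta_0=0.
\]

\begin{condition}\label{A:Gap}
There is $c_0>0$ such that, for small $\eps$ and all $t\in[0,T]$, every nonzero eigenvalue of $\bar q^\theta(\bar X^\theta_t)$ is at least $c_0$.
\end{condition}

By continuity, this holds if $\bar q_i(\bar X^i_t)$ is invertible on $[0,T]$. More generally, it holds if $\bar q^\theta(x)$ has constant rank for $\theta$ near $\theta_*$ and $x$ near the path of $\bar X^i$.

\begin{theorem}\label{T:Main}
Consider either regime, and assume Conditions \ref{A:Reg}, \ref{A:Rec}, \ref{A:Cent} and \ref{A:Gap}. For every $T>0$, $p\ge1$ and $\nu>0$ there is $C$ such that, for all small $\eps$,
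\begin{equation}\label{Eq:MainBound}
\cW_p(\zeta^\eps,\bar\zeta^\theta)\le C\sqrt\eps+C\cdot
\begin{cases}
h^{1/2-\nu}&\text{under Condition \ref{A:Rec}(a),}\\
\sqrt h\,|\log h|^{k_0}&\text{under Condition \ref{A:Rec}(b),}\\
\sqrt h\,|\log h|&\text{under Condition \ref{A:Rec}(c).}
\end{cases}
\end{equation}
The exponent $k_0$ depends only on the coefficients. If Condition \ref{A:Gap} is dropped, then $\cW_p(\zeta^\eps,\bar\zeta^\theta)\le C\eps^{1/11}$.
\end{theorem}

In particular, under Condition \ref{A:Gap} there is a coupling for which $X^\eps=\bar X^\theta+\sqrt\eps\,\bar\zeta^\theta+O(\eps^{1-\nu})$, uniformly on $[0,T]$ and in $L^p$.

We next return to the normalization of \cite{Spi}. Suppose that $\ell=\lim\sqrt\eps/\vartheta_i$ exists in $[0,\infty]$. Put $\beta^\eps=\sqrt\eps$ if $\ell\ne0$ and $\beta^\eps=\vartheta_i$ if $\ell=0$, and let $\eta^\eps=(X^\eps-\bar X^i)/\beta^\eps$. Let $\eta$ solve
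\[
d\eta_t=D\bar\lambda_i(\bar X^i_t)\eta_t\,dt+\big[\ell^{-1}\one_{\{\ell\ne0\}}+\one_{\{\ell=0\}}\big]\bar J_i(\bar X^i_t)\,dt+\one_{\{\ell\neq0\}}\bar q_i(\bar X^i_t)^{1/2}d\tilde W_t,\qquad\eta_0=0.
\]
Theorem 3.1 of \cite{Spi} states that $\eta^\eps$ converges weakly to $\eta$.

\begin{corollary}\label{C:Spi}
Assume Conditions \ref{A:Reg}, \ref{A:Rec} and \ref{A:Cent}. If $\ell=0$, then $\cW_p(\eta^\eps,\eta)\le C(|\vartheta_i|+\sqrt\eps/|\vartheta_i|)$. If $\ell\ne0$ and $\bar q_i(\bar X^i_t)$ is invertible on $[0,T]$, then
\[
\cW_p(\eta^\eps,\eta)\le\mathcal E_\eps+C|\vartheta_i|+C\Big|\frac{\vartheta_i}{\sqrt\eps}-\frac1\ell\Big|,
\]
where $\mathcal E_\eps$ is the right side of \eqref{Eq:MainBound}. Without invertibility, the same bound holds with $C(\eps^{1/11}+|\vartheta_i|^{1/2})$ in place of $\mathcal E_\eps$.
\end{corollary}

\begin{remark}
When $\ell=0$ the limit $\eta$ is deterministic, and Theorem \ref{T:Main} identifies the Gaussian fluctuations that it conceals. When $\delta=\eps/\gamma$ we have $\eta^\eps=\zeta^\eps$ and $\eta=\bar\zeta^\theta$. The rate is then $\sqrt\eps$, up to logarithms in cases (b) and (c), for entire paths. The bound of \cite{BS} in this scaling is $\eps^{1/4}$, at a single time.
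\end{remark}

\begin{remark}
Section \ref{S:Examples} shows that \eqref{Eq:MainBound} is of exact order in case (c), and that the powers of $\eps$ and $h$ are optimal in cases (a) and (b). We do not claim that $k_0$ or the exponent $1/11$ is optimal, and the constants depend on $T$.
\end{remark}

\section{A coupling theorem for martingales}\label{S:Coupling}

The notation of this section is local to it. The process $\Gamma$ below plays the role of a corrector for the quadratic variation.

\begin{theorem}\label{T:Coupling}
For each $m$ there are $c_m\in(0,1]$ and $C_m<\infty$ with the following property. Let $n\ge3$ be an integer, $L\ge\log n$ and $\kappa=c_mL^{-1/2}$. Let $M$ be an $\R^m$-valued continuous local martingale on $[0,n]$ with $M_0=0$. Suppose that there is an adapted process $\Gamma$ of symmetric nonnegative definite matrices such that
\begin{equation}\label{Eq:Gamma}
\Gamma_t=\Gamma_0+tI-\langle M\rangle_t+\int_0^tr_s\,ds+N_t,
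\end{equation}
where $r$ is progressively measurable and $N$ is a continuous local martingale with $N_0=0$. Suppose also that $d\langle M^a,N^{bc}\rangle_t=\mathsf K^{abc}_tdt$ and $d\langle N^{ab},N^{cd}\rangle_t=\mathsf H^{abcd}_tdt$, and that for all indices
\[
|\Gamma^{ab}|\le1,\qquad|r^{ab}|\le n^{-1/2},\qquad|\mathsf K^{abc}|\le\kappa,\qquad|\mathsf H^{abcd}|\le\kappa^2.
\]
Then $M$ can be coupled with a standard Wiener process $\tilde W$ so that
\[
\Prob\Big(\sup_{t\le n}|M_t-\tilde W_t|>C_m\sqrt L\Big)\le C_m\,n\,e^{-L}.
\]
\end{theorem}

In the proof, $C$ depends only on $m$. In particular it does not depend on $c_m\le1$, which is chosen in Subsection \ref{SS:Flow}. Note that $L\geq1$. Repeated indices $a,b,c,d$ are summed.

\subsection{The interpolation}
Let $(\cF_t)$ be the filtration. Take an $m$-dimensional Wiener process $B$ on $[0,\infty)$ and standard normal vectors $\xi_0,\dots,\xi_n$ in $\R^m$, independent of each other and of $\cF_n$. For $1\le l\le n$ let $w_l(u)=\min\{1,(l-u)^+\}$, and write $w=(w_1,\dots,w_n)$. Then
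\[
\int_0^\infty w_l\,dM=\int_{l-1}^lM_u\,du=:(\cA M)_l,
\]
and likewise for $B$. For $s\in[0,n]$ define $V^s\in(\R^m)^n$ by
\[
V^s_l=\int_0^sw_l\,dM+\int_s^\infty w_l\,dB+w_l(s)\Gamma_s^{1/2}\xi_0+\xi_l .
\]
This process is continuous in $s$, and
\begin{equation}\label{Eq:Ends}
V^0_l=(\cA B)_l+\Gamma_0^{1/2}\xi_0+\xi_l,\qquad V^n_l=(\cA M)_l+\xi_l.
\end{equation}
For $\psi\in\R^n$ and functions of $v\in(\R^m)^n$, write $D^a_\psi=\sum_l\psi_l\,\partial/\partial v^a_l$.

\begin{lemma}\label{L:Generator}
For $\phi\in C_c^\infty$, the map $s\mapsto\E\phi(V^s)$ is absolutely continuous with derivative $\E[(\mathcal D_s\phi)(V^s)]$, where, with $w=w(s)$ and $\dot w=\dot w(s)$,
\[
\mathcal D_s=\Gamma_s^{ab}D^a_{\dot w}D^b_w+\tfrac12r_s^{ab}D^a_wD^b_w+\tfrac12\mathsf K_s^{abc}D^a_wD^b_wD^c_w+\tfrac18\mathsf H_s^{abcd}D^a_wD^b_wD^c_wD^d_w.
\]
\end{lemma}

\begin{proof}
By Fourier inversion it suffices to take $\phi(v)=\exp(i\sum_lk_l\cdot v_l)$. Put $z_s=\sum_lw_l(s)k_l\in\R^m$, so that $D^a_w\phi=iz^a_s\phi$. Then $\E[\phi(V^s)\mid\cF_n]=e^{\Xi_s}$, where
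\[
\Xi_s=i\int_0^sz_u\cdot dM_u-\frac12\int_s^n|z_u|^2du-\frac12z_s^T\Gamma_sz_s-\frac12\sum_l|k_l|^2.
\]
Apply It\^o's formula and use \eqref{Eq:Gamma}. The terms containing $|z_s|^2ds$ cancel, and so do those containing $d\langle M\rangle_s$. The drift of $e^{\Xi_s}$ is therefore
\[
e^{\Xi_s}\Big[-\dot z^T\Gamma z-\tfrac12z^Trz-\tfrac i2\mathsf K^{abc}z^az^bz^c+\tfrac18\mathsf H^{abcd}z^az^bz^cz^d\Big]_s=\E\big[(\mathcal D_s\phi)(V^s)\mid\cF_n\big].
\]
Both this drift and $e^{\Xi_s}$ are bounded, so the local martingale part is a martingale. Taking expectations finishes the proof.
\end{proof}

\subsection{The velocity field}
We now rewrite $\mathcal D_s$ as a first order operator. In each product of derivatives we keep the one that lives on the finest scale and integrate the others by parts.

Let $J$ be the least integer with $2^J\ge n$. Fix a noninteger $s$ and let $k=\lceil s\rceil$. For $0\le j\le J$ define
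\[
w^j=2^{-j}\int_s^{s+2^j}w(u)\,du\in[0,1]^n,\qquad G_j=2^{-j}(B_{s+2^j}-B_s).
\]
Complete these definitions by
\[
w^{-1}=w(s),\qquad G_{-1}=G_0+\sum_{l=1}^n(w^{-1}_l-w^0_l)\xi_l,\qquad w^{J+1}=0,\qquad G_{J+1}=0.
\]
For $-1\le j\le J$ put $\psi^j=w^j-w^{j+1}$. If $l\le s$, then $w_l$ vanishes on $[s,\infty)$. If $l\ge s+2^{j+1}+1$, then $w_l=1$ on $[s,s+2^{j+1}]$; for $j=J$ there is no such $l\leq n$. Hence
\begin{equation}\label{Eq:Support}
|\psi^j_l|\le\chi_j(l,s):=\one_{\{0<l-s<2^{j+2}\}}.
\end{equation}
In particular, each $G_j$ is a centered Gaussian vector, independent of $\cF_n$, with $\E|G_j|^2\le C2^{-j}$. Set
\[
U_j=2^{-j/2}+|G_j|+|G_{j+1}|,\qquad\text{so that}\quad\|U_j\|_{L^p}\le C2^{-j/2}\sqrt p\quad(p\geq1).
\]
For $j\ge0$ let $l_0=(k+1)\wedge n$ and $l_1=(k+1+2^j)\wedge n$, and define
\[
\nabla_{j,s}v=v_{l_1}-v_{l_0},\qquad v\in(\R^m)^n.
\]

\begin{lemma}\label{L:Velocity}
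Let $\mathsf m_s$ be the law of $V^s$. There are Borel functions $\mathsf v_l(s,v)\in\R^m$ and $\pi_l(s,v)\ge0$ with the following properties.
\begin{enumerate}
\item $\partial_s\mathsf m_s+\operatorname{div}(\mathsf v\,\mathsf m_s)=0$ in the sense of distributions, and $\int_0^n\int|\mathsf v|^2d\mathsf m_s\,ds<\infty$.
\item For $ds\,\mathsf m_s(dv)$-almost every $(s,v)$,
\[
|\mathsf v_l(s,v)|\le\pi_l(s,v)+C\kappa\sum_{j=0}^J4^{-j}\chi_j(l,s)\,|\nabla_{j,s}v|^2.
\]
\item $\int_0^n\|\pi_l(s,V^s)\|_{L^p}\,ds\le C\sqrt L$ for $p=L$ and every $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\cF_n$, the vectors $V^s$ and $G_j$ are jointly Gaussian, and the conditional covariance of $V^s_l$ with $G_j$ is $w^j_lI$. Gaussian integration by parts gives, for $\varphi\in C_c^\infty$,
\begin{equation}\label{Eq:IBP}
\E\big[D^{a_1}_{w^{j_1}}\cdots D^{a_q}_{w^{j_q}}\varphi(V^s)\mid\cF_n\big]=\E\big[\varphi(V^s)\,{:}G^{a_1}_{j_1}\cdots G^{a_q}_{j_q}{:}\mid\cF_n\big],
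\end{equation}
where the colons denote the Wick product. If $q\le3$ and all $j_i\in\{j,j+1\}$, this product is at most $CU_j^q$ in absolute value. For $q=2,3,4$ we have the telescoping identity
\[
D_w^{a_1}\cdots D_w^{a_q}=\sum_{j=-1}^J\sum_{i=1}^q\Big(\prod_{i'<i}D^{a_{i'}}_{w^{j+1}}\Big)D^{a_i}_{\psi^j}\Big(\prod_{i'>i}D^{a_{i'}}_{w^j}\Big).
\]
Insert it in the last three terms of $\mathcal D_s$, and use \eqref{Eq:IBP} to remove every derivative except $D_{\psi^j}$. In the first term of $\mathcal D_s$, the vector $-\dot w$ is the $k$th coordinate vector, and we remove $D_w=D_{w^{-1}}$. We obtain
\[
\E[(\mathcal D_s\phi)(V^s)]=\E\sum_l\mathsf u^s_l\cdot\nabla_{v_l}\phi(V^s),
\]
where the random vectors $\mathsf u^s_l$ do not depend on $\phi$. By \eqref{Eq:Support}, with $\chi_j=\chi_j(l,s)$,
\begin{equation}\label{Eq:u}
|\mathsf u^s_l|\le C\chi_{-1}|G_{-1}|+C\sum_{j=-1}^J\chi_j\big(n^{-1/2}U_j+\kappa U_j^2+\kappa^2U_j^3\big).
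\end{equation}
Let $\mathsf v_l(s,v)=\E[\mathsf u^s_l\mid V^s=v]$. A jointly Borel version is obtained by conditioning on $(s,V^s)$ under $ds\otimes\Prob$. Property (1) follows from Lemma \ref{L:Generator} and Jensen's inequality.

The critical term in \eqref{Eq:u} is $\kappa U_j^2$, because all scales contribute to it equally. Since $\chi_j\le\chi_{j+1}$,
\[
\sum_{j=-1}^J\chi_jU_j^2\le C\chi_{-1}|G_{-1}|^2+C\sum_{j=0}^J\chi_j\big(2^{-j}+|G_j|^2\big).
\]
We show that $G_j$ is essentially a function of $V^s$. For $j\ge0$ write
\[
G_j=2^{-j}\nabla_{j,s}V^s+2^{-j}e_j+G_j',
\]
where
\[
G_j'=2^{-j}\big(B_{(s+2^j)\vee n}-B_n\big),\qquad e_j=B_{(s+2^j)\wedge n}-B_s-\nabla_{j,s}V^s .
\]
The vector $G_j'$ is independent of $V^s$, and $\E|G_j'|^2\le m2^{-j}$. If $k=n$, then $e_j=B_n-B_s$. If $k<n$, then $w_{l_0}=w_{l_1}=1$ on $[0,s]$, so that
\[
\nabla_{j,s}V^s=(\cA B)_{l_1}-(\cA B)_{l_0}+\xi_{l_1}-\xi_{l_0}.
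\]
Moreover $|l_0-s|\le2$ and $|l_1-(s+2^j)\wedge n|\le2$. In both cases $e_j$ is a centered Gaussian vector with $\E|e_j|^2\le C$, and
\[
\E[|G_j|^2\mid V^s]\le3\cdot4^{-j}|\nabla_{j,s}V^s|^2+3\cdot4^{-j}\E[|e_j|^2\mid V^s]+3m2^{-j}.
\]
Thus (2) holds if $\pi_l(s,V^s)$ is the conditional expectation, given $V^s$, of
\[
C\chi_{-1}\big(|G_{-1}|+\kappa|G_{-1}|^2\big)+C\kappa\sum_{j=0}^J\chi_j\big(2^{-j}+4^{-j}|e_j|^2\big)+C\sum_{j=-1}^J\chi_j\big(n^{-1/2}U_j+\kappa^2U_j^3\big).
\]
Since $\int\chi_j(l,s)\,ds\le2^{j+2}$, Jensen's inequality gives
\[
\int_0^n\|\pi_l(s,V^s)\|_{L^p}ds\le C\big(\sqrt p+\kappa p+\kappa(J+1)+n^{-1/2}2^{J/2}\sqrt p+\kappa^2p^{3/2}\big).
\]
Now take $p=L$, and use $\kappa\le L^{-1/2}$, $2^J\le2n$ and $J+1\le CL$. This proves (3).
\end{proof}

\subsection{Control of the flow}\label{SS:Flow}
We use the superposition principle \cite[Theorem 8.2.1]{AGS}. It states that if a weakly continuous curve of probability measures $\mathsf m_s$ on a Euclidean space satisfies property (1) of Lemma \ref{L:Velocity}, then there is a random absolutely continuous curve $(\omega^s)_{s\in[0,n]}$ such that $\omega^s$ has law $\mathsf m_s$ for each $s$, and almost surely $\frac d{ds}\omega^s=\mathsf v(s,\omega^s)$ for almost every $s$.

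Define
\begin{gather*}
\mathsf d(s)=\sup_{u\le s}\max_l|\omega^u_l-\omega^0_l|,\qquad
\Pi_l=\int_0^n\pi_l(s,\omega^s)\,ds,\\
Q_l=\sum_{j=0}^J4^{-j}\int_0^n\chi_j(l,s)|\nabla_{j,s}\omega^0|^2ds.
\end{gather*}
For $u\le s$ we have $|\nabla_{j,u}\omega^u|^2\le2|\nabla_{j,u}\omega^0|^2+8\mathsf d(s)^2$. Also $\sum_{j\geq0}4^{-j}2^{j+2}=8$. Integrating Lemma \ref{L:Velocity}(2) along the curve, we find that almost surely
\begin{equation}\label{Eq:Boot}
\mathsf d(s)\le\max_l\big(\Pi_l+C\kappa Q_l\big)+C\kappa\,\mathsf d(s)^2,\qquad0\le s\le n.
\end{equation}
By Minkowski's inequality and Lemma \ref{L:Velocity}(3), $\|\Pi_l\|_{L^p}\le C\sqrt L$ for $p=L$. Markov's inequality then gives
\begin{equation}\label{Eq:Pi}
\Prob(\Pi_l>C\sqrt L)\le e^{-L}.
\end{equation}

The variable $Q_l$ depends only on the increments $x_i=\omega^0_{i+1}-\omega^0_i$, $1\le i<n$. By \eqref{Eq:Ends}, these form a centered, $1$-dependent Gaussian sequence with bounded variances. Hence the covariance of $x=(x_i)$ is at most $CI$. The vector $\nabla_{j,s}\omega^0$ is a sum of at most $2^j$ increments, so
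\[
\E Q_l\le C\sum_{j=0}^J4^{-j}\,2^{j+2}\,2^j\le CL.
\]
When $\chi_j(l,s)=1$, the increments in this sum satisfy $|i-l|\le2^{j+2}$. By the Cauchy--Schwarz inequality with weights $(1+|i-l|)^{\pm1/2}$,
\[
Q_l\le C\sum_{j\ge0}2^{-j}\Big(\sum_{|i-l|\le2^{j+2}}|x_i|\Big)^2\le C\sum_{j\ge0}2^{-j/2}\sum_{|i-l|\le2^{j+2}}(1+|i-l|)^{1/2}|x_i|^2\le C\sum_i|x_i|^2.
\]
Thus $Q_l^{1/2}$ is a seminorm of $x$ with Lipschitz constant at most $C$. Gaussian concentration gives
\begin{equation}\label{Eq:Q}
\Prob(Q_l>CL)\le e^{-L}.
\end{equation}

By \eqref{Eq:Boot}--\eqref{Eq:Q}, there is $C_1=C_1(m)$ such that, outside an event of probability $2ne^{-L}$,
\[
\mathsf d(s)\le C_1\sqrt L+C_1c_mL^{-1/2}\,\mathsf d(s)^2\qquad\text{for all }s.
\]
Choose $c_m$ so that $4C_1^2c_m<1$. Then the value $\mathsf d(s)=2C_1\sqrt L$ is incompatible with this inequality. Since $\mathsf d$ is continuous and $\mathsf d(0)=0$, we conclude that
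\begin{equation}\label{Eq:Flow}
\Prob\Big(\max_l|\omega^n_l-\omega^0_l|>2C_1\sqrt L\Big)\le2ne^{-L}.
\end{equation}

\subsection{Completion of the proof}
By the gluing lemma and \eqref{Eq:Ends}, we can realize $\omega$, a copy of $(M,\xi)$ and a copy $(\tilde W,\Gamma_0',\xi')$ of $(B,\Gamma_0,\xi)$ on one probability space in such a way that
\[
\omega^n_l=(\cA M)_l+\xi_l,\qquad\omega^0_l=(\cA\tilde W)_l+(\Gamma_0')^{1/2}\xi_0'+\xi_l'.
\]
Outside an event of probability $Cne^{-L}$, all the $|\xi_l|$, $|\xi_l'|$ and all oscillations of $\tilde W$ on the intervals $[l-1,l]$ are at most $C\sqrt L$.

The same is true of the oscillations of $M$. Indeed, by the exponential martingale inequality, $|N^{aa}_l-N^{aa}_{l-1}|\le2$ except with probability $2e^{-2/\kappa^2}\le2e^{-L}$. On that event, \eqref{Eq:Gamma} gives $\langle M^a\rangle_l-\langle M^a\rangle_{l-1}\le6$. A second application of the inequality gives $\sup_{l-1\le t\le l}|M^a_t-M^a_{l-1}|\le\sqrt{12L}$, except with an additional probability $2e^{-L}$. Together with \eqref{Eq:Flow}, these bounds prove Theorem \ref{T:Coupling}. \qed

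\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}

We omit the superscripts $\eps$ and $\theta$, and we may assume that $p\ge2$. The letter $k$ denotes an exponent that may increase from line to line but does not depend on $p$ or $\nu$. We shall repeatedly use a consequence of Lemma \ref{L:Moments} and the Burkholder--Davis--Gundy inequality: a Lebesgue or stochastic integral whose integrand is bounded by $\jp{Y_s}^k$ has bounded norm $\tn\cdot_p$, for every $p$.

\subsection{Reduction to a martingale}
This step follows the corrector argument of \cite{Spi}. Let
\[
M_t=\int_0^t\Sigma(X_s,Y_s)\,d\bW_s,\qquad \bar M_t=\int_0^t\bar q(\bar X_s)^{1/2}d\tilde W_s.
\]

\begin{lemma}\label{L:Reduction}
For every $p$ we have $\tn\zeta_p\le C$ and
\[
\cW_p(\zeta,\bar\zeta)\le C\big(\cW_p(M,\bar M)+\sqrt\eps+\sqrt h\,R_h^k\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L:Poisson}, $\Phi$ is $C^2$ in $(x,y)$. Apply It\^o's formula to $\delta\Phi(X_t,Y_t)$. Since
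\[
\delta h^{-1}\cL_{x,\theta}\Phi=-(\theta^{-1}b+c-\bar\lambda),\qquad\delta h^{-1/2}=\sqrt\eps,\qquad\delta/\theta=\eps,
\]
we get
\[
X_t=x_0+\int_0^t\bar\lambda(X_s)\,ds+\sqrt\eps\,(M_t+E_t),
\]
where
\begin{align*}
E_t={}&-\sqrt h\,\big[\Phi(X_t,Y_t)-\Phi(x_0,y_0)\big]+\delta\int_0^t(\nabla_x\Phi\,\sigma)(X_s,Y_s)\,dW_s\\
&+\sqrt\eps\int_0^t\Big[\nabla_x\Phi\,(b+\theta c)+\frac\delta2\sigma\sigma^T:\nabla_x^2\Phi+\sigma\tau_1^T:\nabla_x\nabla_y\Phi\Big](X_s,Y_s)\,ds.
\end{align*}
Lemmas \ref{L:Poisson} and \ref{L:Moments} give $\tn M_p\le C$ and $\tn E_p\le C(\sqrt\eps+\sqrt hR_h^k)$. The last quantity is bounded, since we may take $\nu$ small. As $\bar\lambda$ is uniformly Lipschitz, Gronwall's inequality gives $\tn\zeta_p\le C$ for every $p$. By Taylor's formula,
\[
\zeta_t=\int_0^tD\bar\lambda(\bar X_s)\zeta_s\,ds+M_t+E_t+E'_t,\qquad\tn{E'}_p\le C\sqrt\eps\,\tn\zeta_{2p}^2.
\]
The process $\bar\zeta$ solves the same linear equation with input $\bar M$. The solution depends on the input in a Lipschitz way, in the uniform norm, and the lemma follows.
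\end{proof}

\subsection{Normalization and the second corrector}
We treat the two parts of the theorem together, using a parameter $\rho$ and symmetric matrices $P_t$, $S(t,x)$ and $K_t$. In both cases
\[
S(t,x)=(\bar q(x)+P_t^2)^{1/2}.
\]

\emph{Under Condition \ref{A:Gap}}, let $\rho=1$ and let $P_t$ be the orthogonal projection onto the kernel of $\bar q(\bar X_t)$. Put $K_t=\bar q(\bar X_t)^{1/2}=S(t,\bar X_t)-P_t$. The Riesz formula on the circle $\{|z|=c_0/2\}$ shows that $P$ is $C^1$ with bounded derivative. There is $r_0>0$ such that $S^2\ge\frac12(c_0\wedge1)I$ on the tube $\{|x-\bar X_t|\le r_0\}$.

\emph{Without Condition \ref{A:Gap}}, let $\rho=\eps^{1/10}$, $P_t=\rho I$, $K_t=S(t,\bar X_t)$ and $r_0=1$.

Differentiate the formula $A^{-1/2}=\pi^{-1}\int_0^\infty(A+u)^{-1}u^{-1/2}du$, and the Sylvester equation for the derivative of $A^{1/2}$. In both cases we obtain, on the tube,
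\begin{equation}\label{Eq:S}
|\nabla_x^jS^{-1}|\le C\rho^{-1-2j}\quad(j=0,1,2),\qquad|\partial_tS^{-1}|\le C,\qquad|K|\le C,\qquad|\dot K|\le C\rho^{-1}.
\end{equation}
Let $C_p$ be the constant of Lemma \ref{L:Moments}, and define
\[
T_*=T\wedge\inf\{t:\ |X_t-\bar X_t|\ge r_0\ \text{ or }\ \jp{Y_t}\ge C_pR_h\}.
\]
In the periodic case the second condition is omitted. By Lemmas \ref{L:Moments} and \ref{L:Reduction},
\begin{equation}\label{Eq:Stop}
\Prob(T_*<T)\le C\eps^p.
\end{equation}
Let $B'$ be a further independent $m$-dimensional Wiener process. Define $Z$ by $Z_0=0$ and
\[
dZ_t=\one_{\{t<T_*\}}S(t,X_t)^{-1}\big(dM_t+P_t\,dB_t'\big)+\one_{\{t\ge T_*\}}dB_t'.
\]

\begin{lemma}\label{L:Z}
We have $\cW_p(Z,\tilde W)\le C\rho^{-3}\sqrt h\,R_h^k|\log h|$.
\end{lemma}

\begin{proof}
Before $T_*$ we have $d\langle Z\rangle_t=\tilde q(t,X_t,Y_t)\,dt$, where $\tilde q=S^{-1}(q+P^2)S^{-1}$. On the tube define
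\[
\Psi(t,x,y)=S(t,x)^{-1}\,(\cR_{x,\theta}q)(y)\,S(t,x)^{-1}.
\]
Then $\cL_{x,\theta}\Psi=I-\tilde q$. Write $\Psi_t=\Psi(t,X_t,Y_t)$. After $T_*$ we have $d\langle Z\rangle_t=I\,dt$. It\^o's formula therefore gives, for all $t\le T$,
\begin{equation}\label{Eq:Psi}
h\Psi_{t\wedge T_*}=h\Psi_0+tI-\langle Z\rangle_t+\int_0^{t\wedge T_*}\mathsf r_s\,ds+\int_0^{t\wedge T_*}\mathsf n_s\,d\bW_s,
\end{equation}
where
\begin{align*}
\mathsf r&=h\,\partial_t\Psi+\delta\big[\nabla_x\Psi\,(b+\theta c)+\sigma\tau_1^T:\nabla_x\nabla_y\Psi\big]+\tfrac12h\eps\,\sigma\sigma^T:\nabla_x^2\Psi,\\
\mathsf n\,d\bW&=\sqrt h\,\nabla_y\Psi\,\tau\,d\bW+h\sqrt\eps\,\nabla_x\Psi\,\sigma\,dW.
\end{align*}
Each derivative in $x$ costs a factor $\rho^{-2}$ by \eqref{Eq:S}. In the last display it comes with an additional factor of at most $C\sqrt\eps\le C\rho^2$, because $\delta=\sqrt{\eps h}$. By Lemma \ref{L:Poisson}, there is thus a number $U=CR_h^k\ge1$ such that, up to time $T_*$,
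\begin{equation}\label{Eq:U}
|\tilde q|^{1/2}\le U\rho^{-1},\qquad|\Psi|\le U\rho^{-2},\qquad|\mathsf r|+|\mathsf n|\le U\rho^{-2}\sqrt h .
\end{equation}
Here we use Euclidean norms of matrices and tensors.

For a large constant $C_0$, put
\[
L=(2p+2)|\log h|,\qquad\Delta_0=C_0\,h\,U^4\rho^{-6}L,\qquad n=\lfloor T/\Delta_0\rfloor,\qquad\Delta=T/n.
\]
If $\nu$ is small, then $\Delta_0\to0$, because $h\le C\eps$ and $\rho^{-6}\le\eps^{-3/5}$. For small $\eps$ we therefore have $3\le n\le T/h$, $L\ge\log n$ and $\Delta_0\le\Delta\le2\Delta_0$.

Consider on $[0,n]$ the martingale $\Delta^{-1/2}Z_{\Delta t}$ and the process
\[
\Gamma_t=\tfrac12I+h\Delta^{-1}\Psi_{(\Delta t)\wedge T_*}.
\]
Dividing \eqref{Eq:Psi} by $\Delta$ gives \eqref{Eq:Gamma}, with $r_t=\mathsf r_{\Delta t}\one_{\{\Delta t<T_*\}}$ and $N_t=\Delta^{-1}\int_0^{(\Delta t)\wedge T_*}\mathsf n\,d\bW$. By \eqref{Eq:U},
\[
|\Gamma-\tfrac12I|\le\frac{hU}{\rho^2\Delta},\qquad|r|\le\frac{U\sqrt h}{\rho^2},\qquad|\mathsf K^{abc}|\le\frac{U^2}{\rho^3}\sqrt{\frac h\Delta},\qquad|\mathsf H^{abcd}|\le\frac{U^2h}{\rho^4\Delta}.
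\]
If $C_0$ is large, these four quantities are at most $1/2$, $(\Delta/T)^{1/2}=n^{-1/2}$, $c_mL^{-1/2}$ and $c_m^2L^{-1}$, respectively. So Theorem \ref{T:Coupling} applies. After Brownian rescaling it provides a coupling with
\[
\Prob\Big(\sup_{t\le T}|Z_t-\tilde W_t|>C\sqrt{\Delta L}\Big)\le Cne^{-L}\le Ch^{2p}.
\]
Also $\tn Z_{2p}+\tn{\tilde W}_{2p}\le C\rho^{-1}$. By H\"older's inequality,
\[
\tn{Z-\tilde W}_p\le C\sqrt{\Delta L}+C\rho^{-1}h\le C\rho^{-3}\sqrt h\,U^2L.\qedhere
\]
\end{proof}

\subsection{Conclusion}
Before $T_*$, the integrand of $M-\int K\,dZ$ with respect to $(\bW,B')$ is $F(t,X_t,Y_t)$, where
\[
F(t,x,y)=\big((I-K_tS(t,x)^{-1})\Sigma(x,y),\ -K_tS(t,x)^{-1}P_t\big).
\]
By \eqref{Eq:S}, on the tube
\[
|F(t,x,y)-F(t,\bar X_t,y)|\le C\rho^{-3}\jp y^k|x-\bar X_t|.
\]
Under Condition \ref{A:Gap}, $K_tS(t,\bar X_t)^{-1}=I-P_t$, so $F(t,\bar X_t,y)=(P_t\Sigma(\bar X_t,y),0)$. This is zero. Indeed, $|P_t\Sigma(\bar X_t,\cdot)|^2$ is continuous, and its integral against $\mu_{\bar X_t,\theta}$, which has full support, is $\operatorname{tr}(P_t\bar q(\bar X_t)P_t)=0$. Without Condition \ref{A:Gap}, $F(t,\bar X_t,y)=(0,-\rho I)$ and $|K_t-\bar q(\bar X_t)^{1/2}|\le C\rho$.

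After $T_*$ the integrand is bounded by $C\jp{Y_t}^k$. By \eqref{Eq:Stop} and H\"older's inequality, this part contributes at most $C\sqrt\eps$ to the norm $\tn\cdot_p$. Since $X-\bar X=\sqrt\eps\,\zeta$ and $\tn\zeta_{2p}\le C$, the Burkholder--Davis--Gundy and H\"older inequalities give
\[
\tn{M-\textstyle\int K\,dZ}_p+\tn{\bar M-\textstyle\int K\,d\tilde W}_p\le C\rho^{-3}\sqrt\eps+C\rho\,\one_{\{\rho<1\}}.
\]
Next, $\int_0^tK\,dZ=K_tZ_t-\int_0^t\dot K_sZ_s\,ds$. By \eqref{Eq:S}, this is a Lipschitz function of the path $Z$, with constant $C\rho^{-1}$. Lemmas \ref{L:Reduction} and \ref{L:Z} now yield
\[
\cW_p(\zeta,\bar\zeta)\le C\big(\rho^{-3}\sqrt\eps+\rho\,\one_{\{\rho<1\}}+\rho^{-4}\sqrt h\,R_h^k|\log h|\big).
\]
For $\rho=1$ this is \eqref{Eq:MainBound}, since $\nu$ is arbitrary and $k$ does not depend on it. For $\rho=\eps^{1/10}$ and $\nu$ small, it is at most $C\eps^{1/11}$, since $h\le C\eps$. Theorem \ref{T:Main} is proved. \qed

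\begin{proof}[Proof of Corollary \ref{C:Spi}]
Let $H$ solve $\dot H=D\bar\lambda_i(\bar X^i)H+\bar J_i(\bar X^i)$ with $H_0=0$. Lemma \ref{L:Expansion} and Gronwall's inequality give $\bar X^\theta-\bar X^i=\vartheta_iH+O(\vartheta_i^2)$ uniformly on $[0,T]$. Hence
\[
\eta^\eps=\frac{\sqrt\eps}{\beta^\eps}\,\zeta^\eps+\frac{\vartheta_i}{\beta^\eps}\big(H+O(\vartheta_i)\big).
\]
If $\ell=0$, then $\eta=H$, and the claim follows from $\tn{\zeta^\eps}_p\le C$.

If $\ell\ne0$, then $\vartheta_i/\sqrt\eps$ is bounded and $\eta=\ell^{-1}H+\bar\zeta^*$, where $\bar\zeta^*$ is defined like $\bar\zeta^\theta$ but with $\bar\lambda_i,\bar q_i,\bar X^i$. Drive $\bar\zeta^\theta$ and $\bar\zeta^*$ by the same Wiener process. The matrix square root is locally Lipschitz on positive definite matrices and $\frac12$-H\"older on nonnegative definite ones. By Lemma \ref{L:Expansion}, $\tn{\bar\zeta^\theta-\bar\zeta^*}_p$ is therefore at most $C|\vartheta_i|$ in the invertible case, and at most $C|\vartheta_i|^{1/2}$ in general. It remains to apply Theorem \ref{T:Main}.
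\end{proof}

\section{Examples and optimality of the rate}\label{S:Examples}

\subsection{Lower bounds}
The logarithm in \eqref{Eq:Rate} is forced by the behavior of increments over short windows. The argument is the classical one for random walks, based on the Erd\H os--R\'enyi law \cite{ER}.

\begin{proposition}\label{P:Lower}
Suppose that there is a unit vector $e$ such that $e^T\sigma\equiv0$, the functions $e\cdot b$ and $e\cdot c$ are bounded, and $e^T\bar q_i(x_0)e>0$. Then there is $c_1>0$ such that, for small $\eps$,
\[
\cW_1(\zeta^\eps,\bar\zeta^\theta)\ge c_1\sqrt h\,|\log h|.
\]
\end{proposition}

\begin{proof}
By continuity, there are $T_0\in(0,T]$ and $c_2>0$ such that $e^T\bar q^\theta(\bar X_t^\theta)e\ge c_2$ on $[0,T_0]$ for small $\eps$. Let $\Delta=u\,h|\log h|$, where $u>0$ is a constant, and let $n=\lfloor T_0/\Delta\rfloor$. The functional
\[
F(\omega)=\max_{1\le j\le n}e\cdot(\omega_{j\Delta}-\omega_{(j-1)\Delta})
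\]
is $2$-Lipschitz. The path $e\cdot\zeta^\eps$ is Lipschitz with constant $C/(\theta\sqrt\eps)=Ch^{-1/2}$. Hence $F(\zeta^\eps)\le Cu\sqrt h|\log h|$.

The increments of the martingale part of $e\cdot\bar\zeta^\theta$ are independent centered Gaussian variables with variances at least $c_2\Delta$. The drift changes $\E F(\bar\zeta^\theta)$ by at most $C\Delta$. Thus $\E F(\bar\zeta^\theta)\ge c_3\sqrt{\Delta\log n}-C\Delta$. Since $\log n\ge\frac12|\log h|$ for small $h$,
\[
2\cW_1(\zeta^\eps,\bar\zeta^\theta)\ge\big(c_3\sqrt{u/2}-Cu-o(1)\big)\sqrt h\,|\log h|.
\]
The constants $c_3$ and $C$ do not depend on $u$, and we choose $u$ small.
\end{proof}

Both terms of \eqref{Eq:Rate} are present in a single example. Let $m=2$, let $y$, $W$ and $B$ be scalar, and take $x_0=0$ and
\[
b=\begin{pmatrix}\sin y\\0\end{pmatrix},\qquad c=\begin{pmatrix}0\\1-\cos x_2\end{pmatrix},\qquad\sigma=\begin{pmatrix}0\\1\end{pmatrix},\qquad g=\tau_1=0,\qquad\tau_2=1.
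\]
Take either $f=0$, which is case (c) of Condition \ref{A:Rec}, or $f=-y$, which is case (b). The invariant measure is symmetric, so $b$ is centered. We have $\bar X^\theta=0$, and $\bar q^\theta$ is a constant diagonal matrix with positive entries. Theorem \ref{T:Main} applies, and so does Proposition \ref{P:Lower} with $e=(1,0)$.

The second coordinate of $\zeta^\eps$ satisfies
\[
\zeta^{\eps,2}_t=W_t+\eps^{-1/2}\int_0^t\big(1-\cos(\sqrt\eps\,\zeta^{\eps,2}_s)\big)\,ds.
\]
It is pathwise bounded, uniformly in $\eps$, by Gronwall's inequality, and hence converges uniformly to $W$. By Fatou's lemma,
\[
\liminf_{\eps\downarrow0}\eps^{-1/2}\,\E\zeta^{\eps,2}_T\ge\frac12\int_0^T\E W_s^2\,ds=\frac{T^2}4.
\]
Since $\bar\zeta^\theta$ is centered, $\cW_1(\zeta^\eps,\bar\zeta^\theta)\ge c_4\sqrt\eps$ for some $c_4>0$. We have proved the following.

\begin{corollary}
In this example, for either choice of $f$, in either regime and for every $p\ge1$, there is $c_5>0$ such that for small $\eps$
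\[
\cW_p(\zeta^\eps,\bar\zeta^\theta)\ge c_5\big(\sqrt\eps+\sqrt h\,|\log h|\big).
\]
For $f=0$ the reverse inequality also holds, with another constant.
\end{corollary}

\subsection{Short time asymptotics}
After the time change $s\mapsto\eps s$, the model with fast mean reversion in \cite[Section 6]{Spi} has the scalar form
\begin{align*}
dX^\eps_s&=c(X^\eps_s,Y^\eps_s)\,ds+\sqrt\eps\,\sigma(Y^\eps_s)\,dW_s,\\
dY^\eps_s&=h^{-1}(y_*-Y^\eps_s)\,ds+h^{-1/2}\big(\varrho\,dW_s+\sqrt{1-\varrho^2}\,dB_s\big).
\end{align*}
Suppose that $c,\sigma\in\cP^\alpha$, $\sigma\not\equiv0$ and $|\varrho|<1$. Condition \ref{A:Rec}(b) holds. The invariant measure $\mu=\mathcal N(y_*,1/2)$, the function $\varphi=\cR_{x,\theta}c$ and the averaged path $\bar X$ do not depend on $\theta$. Moreover,
\[
\bar q^\theta=\mu\big((\sigma+\theta\varrho\,\partial_y\varphi)^2+\theta^2(1-\varrho^2)(\partial_y\varphi)^2\big)>0
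\]
for every $\theta\ge0$, so Condition \ref{A:Gap} holds. Theorem \ref{T:Main} shows that, for every $1$-Lipschitz functional $F$ on $\mathcal C([0,T];\R)$,
\[
\Big|\E F\Big(\frac{X^\eps-\bar X}{\sqrt\eps}\Big)-\E F(\bar\zeta^\theta)\Big|\le C\big(\sqrt\eps+\sqrt h\,|\log h|^{k_0}\big).
\]
This covers functionals such as the running maximum, which are not determined by the laws at fixed times.

\end{document}
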